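\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\bun}{[\![s]\!]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Computing Walrasian Equilibria:\\ Tight Bounds on Aggregate Demand Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many aggregate demand queries are needed to compute exact Walrasian prices for indivisible goods and general valuations. With $n$ goods, at most $S$ units of each, and integer values bounded by $M$, the known algorithms are randomized and make $O(n^2\log(nSM))$ queries. We give a deterministic algorithm that makes $O(n^2\log(nS)+n\log M)$ queries.

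Our main result is that every deterministic algorithm needs $\Omega(n^2\log(S+1))$ queries, even with two buyers, $M=8$, and access to each buyer's demand and value oracles. The deterministic complexity is therefore $\Theta(n^2\log S)$ when $S\ge n^{\Omega(1)}$ and $8\le M\le S^{O(n)}$. We determine it within a factor $O(\log n)$ for all $S\ge1$ and $M\ge8$. Randomized algorithms need $\Omega(n^2)$ queries once $S\ge n^5$. In particular, the $\widetilde O(n)$ bound known for gross substitutes does not extend to general valuations.
\end{abstract}

\section{Introduction}

\subsection{What a macroscopic view costs}

A seller who posts prices learns how much of each good is wanted, and little else. How many such observations does it take to find prices that clear the market?

We consider $n$ indivisible goods with at most $S$ units each, and $m$ buyers with arbitrary integer valuations bounded by $M$. The market is promised to have a Walrasian equilibrium. An \emph{aggregate demand query} posts a price vector and observes the total demand for each good.

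Paes Leme and Wong \cite{PW} showed that exact Walrasian prices can be found with $O(n^2\log(nSM))$ queries in $\widetilde O(n^5)$ time, and that $O(n\log(nSM))$ queries suffice for gross substitutes. Jiang, Lee, Song and Wong \cite{JLSW} reduced the time for general valuations to $O(n^4\log(nSM))$, with the same number of queries. Both algorithms are randomized. Our first result removes the randomness and takes a factor $n$ off the dependence on $M$.

\begin{theorem*}[informal]
Exact Walrasian prices can be found deterministically with $O(n^2\log(nS)+n\log M)$ aggregate demand queries. With $O(n\log m)$ further queries, they can be found in deterministic polynomial time, or in randomized time $O(n^4\log(nS)+n^3\log(mM))$.
\end{theorem*}

\subsection{From upper bounds to optimal bounds}

The larger question is the gap between $n^2$ queries for general valuations and $n$ queries for gross substitutes. There are reasons to hope that it can be closed. Approximate equilibrium prices take only $\widetilde O(n)$ queries for any valuations. Each answer consists of $n$ numbers, so counting bits does not rule out a near-linear algorithm. Since the data are integers, one might also expect to turn an approximate solution into an exact one by solving a linear system. We prove that the gap is real.

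\begin{theorem*}[informal]
For every $S\ge1$, a deterministic algorithm needs $\Omega(n^2\log(S+1))$ queries to find Walrasian prices. This holds for two buyers with values in $\{-8,\dots,8\}$, and even if the algorithm may ask each buyer demand and value queries.
\end{theorem*}

For $S\ge n^{\Omega(1)}$ and $M\le S^{O(n)}$ this matches the upper bound up to a constant factor. For polynomially large supply, randomization can save at most a logarithm.

\begin{theorem*}[informal]
For $S\ge n^5$, a randomized algorithm needs $\Omega(n^2)$ aggregate demand queries. For gross substitutes with unit supply and $M\ge n^2$, it needs $\Omega(n\log M/\log n)$ queries.
\end{theorem*}

Thus both exponents of $n$ in the query bounds of \cite{PW} are optimal.

\subsection{Our algorithms and techniques}

\paragraph{Upper bounds (Section \ref{sec:upper}).}
The algorithm of \cite{PW} isolates an equilibrium by a random perturbation and then solves to accuracy $(nSM)^{-O(n)}$. We aim instead at the Walrasian price vector of least Euclidean norm. A quadratic regularizer isolates it, and $M$ enters the required relative accuracy only polynomially. A second algorithm, based on counting lattice points, has no dependence on $m$.

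\paragraph{Deterministic lower bound (Section \ref{sec:det}).}
A demand oracle reveals a \emph{most violated} constraint on the equilibrium prices. An adversary must therefore ensure that no constraint it uses later would have been the answer to an earlier query. Ours keeps an exponentially large pool of unused constraints. It answers each query from the most violated $\Theta(1/n)$ fraction of the pool, and discards that fraction. The difficulty is to keep the answers jointly feasible. We move a feasible point in directions that barely affect the earlier answers and most of the pool. Apart from a few changes of norm, $\Omega(n)$ queries then cost only a constant fraction of the pool.

\paragraph{Randomized lower bounds (Sections \ref{sec:rand} and \ref{sec:gs}).}
We hide the equilibrium in a random sequence of nested boxes, as in nonsmooth convex optimization. The classical construction has exponentially small slopes and offsets, and integer valuations offer neither. We let the slopes decrease arithmetically, and use half of the goods to generate the offsets. The bound for gross substitutes is a counting argument.

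\subsection{Comparison to related work}

\paragraph{Exact optimization with oracles.}
Nisan and Segal \cite{NS} compute Walrasian prices from the oracles of individual buyers, and Theorem \ref{thm:det} applies to that model too. Dadush, V\'egh and Zambelli \cite{DVZ} solve linear programs with integer entries bounded by $B$ using $O(n^3\log(nB))$ separation calls.

The work closest to our upper bound is that of Jiang \cite{Jiang}, who finds rational minimizers using a potential that combines volume and lattice density. For an oracle that recognizes minimizers, his approach gives a query bound of the same order as ours. The aggregate demand oracle does not recognize them, and we give a short deterministic variant of his argument. Exact regularization is due to Mangasarian and Meyer \cite{MM}. Our upper bounds thus rest on known tools, and the lower bounds are the main contribution.

\paragraph{Lower bounds.}
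We know of no earlier superlinear lower bound for this problem. Maass and Tur\'an \cite{MT} proved that learning a halfspace on $\{0,\dots,S\}^d$ takes $\Omega(d^2\log(S+1))$ counterexamples. Their adversary may return any violated constraint, so their bound does not apply to demand oracles. Theorem \ref{thm:game} obtains the same order of growth when the learner ranks the possible answers in every round. The recent quadratic and near-quadratic bounds of \cite{BKM,Kerger,Vempala} concern oracles that return one bit or one number.

Our adversary borrows from discrepancy theory the ideas of freezing nearly tight constraints \cite{LM} and of moving orthogonally to a gradient and to large eigenvectors \cite{LRR}. Its changes of norm resemble perceptron rescaling \cite{DV}. Nested boxes go back to Nemirovski and Yudin \cite{NY}, and were analyzed for randomized algorithms by Braun, Guzm\'an and Pokutta \cite{BGP}. Arguments that expose $O(1)$ hidden bits per query appear in \cite{BGP,CLSW}.

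\subsection{Conclusion and discussion}

The quadratic cost for general valuations is the cost of exactness. It does not come from aggregation, from many buyers, or from large values.

Our results fall short of a complete answer in three respects. For unit supply, the deterministic bounds are $\Omega(n^2)$ and $O(n^2\log n+n\log M)$. When $M$ is so large that $n\log M$ dominates, a factor $\log n$ also remains. Finally, our quadratic bound for randomized algorithms requires polynomially large supply and loses a logarithmic factor. We do not prove it for unit supply.

\section{Preliminaries}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and $\bun=\prod_j\{0,\dots,s_j\}$. Logarithms are to base $2$, $\|\cdot\|$ is the Euclidean norm, and $n\ge2$. The \emph{violation} of an inequality $g\cdot p\le b$ at $p$ is $g\cdot p-b$.

\subsection{Markets and oracles}

We use the model of \cite{GS,PW}. Good $j$ has supply $s_j\in[S]$. Buyer $i\in[m]$ has a valuation $v_i:\bun\to\Z$ with $v_i(0)=0$ and $|v_i|\le M$, where $M$ is a positive integer. At prices $p\in\R^n$, the buyer \emph{demands} the bundles $x$ that maximize $v_i(x)-p\cdot x$. The vector $p$ is \emph{Walrasian} if there are demanded bundles $y^{(1)},\dots,y^{(m)}$ with sum $s$. These bundles form an \emph{equilibrium allocation}. We write $P$ for the set of Walrasian price vectors.

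The \emph{aggregate demand oracle} returns a sum $\AD(p)$ of demanded bundles, one for each buyer, with ties broken arbitrarily. The \emph{demand oracle} of buyer $i$ returns one demanded bundle, and the \emph{value oracle} returns $v_i(x)$ for a given $x$. An algorithm knows $s$ and $M$, is promised that $P\ne\emptyset$, and must output a point of $P$. Running times count arithmetic operations, including rounding, outside the oracle.

As in \cite{PW}, values and prices may be negative. Adding $2M\sum_jx_j$ to every valuation makes it monotone and merely translates the prices. Our lower bounds therefore hold for monotone valuations too, with $M$ multiplied by $3nS$.

\subsection{Convex analysis}

The market potential is the convex function
\[
f(p)=p\cdot s+\sum_{i=1}^m\max_{x\in\bun}\bigl(v_i(x)-p\cdot x\bigr).
\]

\begin{lemma}[{\cite[Sections 2 and 3]{PW}}]\label{lem:basic}
The vector $s-\AD(p)$ is a subgradient of $f$ at $p$. If $P\ne\emptyset$, then $P$ is the set of minimizers of $f$, and $P$ meets $[-2M,2M]^n$. For any equilibrium allocation, $P$ is the set of prices at which every buyer $i$ demands $y^{(i)}$.
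\end{lemma}

For $m\ge2$ the box contains all of $P$. For $m=1$ its corner $(-2M,\dots,-2M)$ is Walrasian.

\begin{theorem}\label{thm:cut}
Let $F:\R^n\to\R$ be convex, with a minimizer in $[-R,R]^n$ and subgradients of norm at most $L$ on $[-2R,2R]^n$. Let $0<\epsilon\le LR$ and $\kappa=nLR/\epsilon$. Using $O(n\log\kappa)$ subgradients and no function values, one can find $\bar p$ with $F(\bar p)\le\min F+\epsilon$. This can be done with high probability in time $O(n^3\log\kappa)$, or deterministically in time polynomial in $n$ and $\log\kappa$.
\end{theorem}

The randomized statement is the saddle point theorem \cite[Theorem 1.3]{JLSW} with a dummy second player. The deterministic statement is standard, and is proved in the appendix.

\section{Walrasian Equilibrium for General Valuations in $O(n^2\log(nS)+n\log M)$ Queries}\label{sec:upper}

\paragraph{A canonical equilibrium.}
Fix an equilibrium allocation. By Lemma \ref{lem:basic}, $P$ is described by
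\begin{equation}\label{eq:P}
(y^{(i)}-x)\cdot p\le v_i(y^{(i)})-v_i(x)\qquad(i\in[m],\ x\in\bun).
\end{equation}
Since $s=\sum_iy^{(i)}$, the gap $f(p)-\min f$ is the sum over $i$ of the largest violation among the inequalities of buyer $i$. Each summand is nonnegative. Hence no inequality in \eqref{eq:P} is violated by more than $f(p)-\min f$.

Let $p^*$ be the point of $P$ of least norm, so that $\|p^*\|\le2M\sqrt n$. Put
\[
D=(nS)^{2n},\qquad R=2nM,\qquad \Lambda=R\,(nS)^n,\qquad F(p)=\Lambda f(p)+\tfrac12\|p\|^2.
\]

\begin{lemma}\label{lem:reg}
The coordinates of $p^*$ are rational, with a common denominator $q\le D$. Moreover, $F(p)-F(p^*)\ge\frac12\|p-p^*\|^2$ for all $p$.
\end{lemma}

\begin{proof}
Both claims are clear if $p^*=0$. Otherwise, the optimality conditions and Carath\'eodory's theorem give a subsystem $Ap\le b$ of \eqref{eq:P} with linearly independent rows, and a vector $\lambda\ge0$, such that $Ap^*=b$ and $p^*=-A^\top\lambda$. Thus $p^*=A^\top(AA^\top)^{-1}b$. We may take $q=\det(AA^\top)$, which is at most $(nS^2)^n\le D$ by Hadamard's inequality.

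The singular values of $A$ are at most $nS$, and their product is $\sqrt q\ge1$. The least of them is therefore at least $(nS)^{-n}$, so $\|\lambda\|_1\le\sqrt n\,(nS)^n\|p^*\|\le\Lambda$. It follows that
\[
\tfrac12\|p\|^2-\tfrac12\|p^*\|^2=\tfrac12\|p-p^*\|^2-\lambda\cdot(Ap-b)\ge\tfrac12\|p-p^*\|^2-\Lambda\bigl(f(p)-f(p^*)\bigr).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:fast}
The vector $p^*$ can be computed with $O(n^2\log(nS)+n\log(mM))$ aggregate demand queries. This can be done deterministically in polynomial time, or with high probability in time $O(n^4\log(nS)+n^3\log(mM))$.
\end{theorem}

\begin{proof}
A query at $(-3M,\dots,-3M)$ returns $ms$ and so reveals $m$. The vector $\Lambda(s-\AD(p))+p$ is a subgradient of $F$. Apply Theorem \ref{thm:cut} with $L=\sqrt n(\Lambda mS+2R)$ and $\epsilon=1/(18D^4)$, so that $\log\kappa=O(n\log(nS)+\log(mM))$.

Lemma \ref{lem:reg} gives $\|\bar p-p^*\|\le1/(3D^2)$. Each $p^*_j$ is then the unique fraction with denominator at most $D$ within that distance of $\bar p_j$. Continued fractions find it in $O(\log D)$ operations \cite[Chapter 6]{Sch}.
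\end{proof}

\paragraph{Removing the number of buyers.}
The term $\log m$ comes from the Lipschitz constant of $f$. That constant also enters the convex minimization step of \cite{PW,JLSW}, although their final bounds do not display it. If we count only queries, it can be avoided.

Let $K\subset\R^{n+1}$ be a $k$-dimensional polytope with integer vertices. Let $V(K)$ be its $k$-dimensional volume, normalized so that the lattice of integer vectors parallel to $K$ has covolume one. Let $\nu(K)=|(K-K)\cap\Z^{n+1}|$. Unlike $V$, the quantity $\nu$ is monotone under inclusion even when the dimension drops.

\begin{lemma}\label{lem:count}
We have $V(K)\le\nu(K)\le n^{O(n)}V(K)$.
\end{lemma}

\begin{proof}
By averaging, some translate of $K$ within its affine hull contains at least $V(K)$ integer points. Subtracting one of them from all of them gives the first inequality. For the second, Blichfeldt's bound \cite{Bli} gives $\nu(K)\le k!\,V(K-K)+k$. The Rogers--Shephard inequality \cite{RS} gives $V(K-K)\le4^kV(K)$. Finally, $V(K)\ge1/k!$, since $K$ contains a lattice simplex of dimension $k$.
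\end{proof}

\begin{theorem}\label{thm:upper}
For any number of buyers, a deterministic algorithm finds Walrasian prices with $O(n^2\log(nS)+n\log M)$ aggregate demand queries.
\end{theorem}

\begin{proof}
We maintain a polytope $K$ with integer vertices that contains the integer point $z^*=(qp^*,q)$. Initially $K=K_0=[-RD,RD]^n\times[1,D]$.

Let $(\bar u,\bar t)$ be the centroid of $K$. Query $p=\bar u/\bar t$, and put $g=s-\AD(p)$ and $\psi(u,t)=g\cdot(u-tp)$. The linear form $\psi$ vanishes at the centroid, and
\[
\psi(z^*)/q=g\cdot(p^*-p)\le f(p^*)-f(p)\le0.
\]
If $\psi$ vanishes on $K$, then $f(p)=f(p^*)$ and we output $p$. Otherwise we replace $K$ by the convex hull of its integer points with $\psi\le0$.

By Gr\"unbaum's theorem \cite{Gru}, a halfspace whose boundary passes through the centroid contains at most a $1-1/e$ fraction of the volume. So, by Lemma \ref{lem:count}, a run of $h$ queries in which $K$ keeps its dimension multiplies $\nu(K)$ by at most $n^{O(n)}(1-1/e)^{h-1}$. There are at most $n+2$ maximal runs, and $\nu(K)$ never increases or falls below one. The number of queries is thus $O(\log\nu(K_0)+n^2\log n)=O(n^2\log(nS)+n\log M)$.
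\end{proof}

We make no claim about the running time of this last algorithm.

\section{General Valuations Require $\Omega(n^2\log(S+1))$ Queries}\label{sec:det}

\begin{theorem}\label{thm:det}
Let $n$ exceed an absolute constant and let $S\ge1$. Every deterministic algorithm for finding Walrasian prices makes $\Omega(n^2\log(S+1))$ queries on some market that has an equilibrium, two buyers, $S$ units of each good, and $M=8$. This holds even if it may query each buyer's demand and value oracles.
\end{theorem}

\subsection{From inequalities to markets}

Fix a split $s=y^{(1)}+y^{(2)}$ of the supply and an integer $W\ge1$. Let $\Gamma_i=\{y^{(i)}-x:x\in\bun\}$. A \emph{list} for buyer $i$ is a finite collection of inequalities $g\cdot p\le b$ with $g\in\Gamma_i$, $b\in\Z$ and $|b|\le W$. Every list includes the \emph{default} inequalities $0\cdot p\le0$ and $g\cdot p\le W$ for all $g\in\Gamma_i$.

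\begin{lemma}\label{lem:embed}
Suppose that two lists have a common solution. Then there is a market with two buyers and $M=2W$ whose Walrasian prices are exactly the common solutions. At any $p$, if $g\cdot p\le b$ has the largest violation in list $i$, then buyer $i$ demands $y^{(i)}-g$.
\end{lemma}

\begin{proof}
Let $b_i(g)$ be the least right-hand side that occurs with normal $g$ in list $i$. Feasibility gives $b_i(0)=0$. Define
\[
v_i(y^{(i)}-g)=b_i(y^{(i)})-b_i(g).
\]
Then $v_i(0)=0$ and $|v_i|\le2W$. The utility of $y^{(i)}-g$ exceeds that of $y^{(i)}$ by $g\cdot p-b_i(g)$. This proves the claim about demand. It also shows that $y^{(i)}$ is demanded exactly when $p$ satisfies list $i$. Hence $(y^{(1)},y^{(2)})$ is an equilibrium allocation, and Lemma \ref{lem:basic} identifies $P$.
\end{proof}

\subsection{A ranking game}

Let $X=\{0,\dots,S\}^d$. In round $t$ of the game, a learner announces a \emph{score} $\rho_t:X\to\R$ and a \emph{sign} $\sigma_t:X\to\{-1,1\}$. The adversary then answers with a point $a_t\in X$.

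\begin{theorem}\label{thm:game}
Let $d$ exceed an absolute constant and let $S\ge1$. The adversary can play $\Omega(d^2\log(S+1))$ rounds so that:
\begin{enumerate}
\item[(a)] $\rho_t(a_u)\le\rho_t(a_t)$ whenever $u>t$;
\item[(b)] some affine function $\varphi$ satisfies $\sigma_t(a_t)\varphi(a_t)\ge1$ for all $t$, and $|\varphi|\le(S+1)^{d-1}$ on $X$.
\end{enumerate}
\end{theorem}

\paragraph{The state.}
The adversary maintains a \emph{pool} $G\subseteq X$, an affine function $\varphi$, and an inner product $\ip{\cdot}{\cdot}$ on $\R^d$ with norm $|\cdot|$. Orthogonality, projections and eigenvalues refer to this inner product. The \emph{margin} of an answered round $t$ is $\sigma_t(a_t)\varphi(a_t)$. Initially $G=X$, $\varphi=0$ and $|g|=\|g\|/(S\sqrt d)$.

Set $\xi=2^{-19}$ and $k=\lfloor\xi d\rfloor$. Play proceeds in phases of at most $k$ rounds. The following invariants hold between phases.
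\begin{enumerate}
\item[(I1)] Every $g\in G$ has $|g|\le1$ and $|\varphi(g)|\le1$.
\item[(I2)] The margins $\mu_t$ satisfy $\mu_t\ge8$ and $\sum_t|a_t|^2/\mu_t^2\le\xi d$.
\end{enumerate}

\paragraph{Opening a phase.}
Call the rounds answered in earlier phases \emph{old}. Throughout the phase, $\mu_t$ and $G_0$ denote the old margins and the pool as they were at its start. Consider the quadratic forms
\[
C(w)=\frac1{|G_0|}\sum_{g\in G_0}\ip gw^2,\qquad H(w)=\sum_{t\text{ old}}\frac{\ip{a_t}w^2}{\mu_t^2}.
\]
Their traces are at most $1$ and $\xi d$. So at most $d/16$ eigenvalues of $C$ exceed $16/d$, and at most $d/16$ eigenvalues of $H$ exceed $16\xi$. Let $U_0$ be the orthogonal complement of all the corresponding eigenvectors. It has codimension at most $d/8$. Since $16\cdot40^2\xi<1/16$,
\begin{equation}\label{eq:small}
k\,C(w)\le\tfrac1{16}\quad\text{and}\quad H(w)\le\tfrac1{16}\qquad\text{for all }w\in U_0\text{ with }|w|\le40.
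\end{equation}

\paragraph{Playing a round.}
A \emph{move} by $w$ adds $\ip w\cdot$ to $\varphi$. Let $z$ be the sum of the moves made so far in this phase. Given a score $\rho$ and a sign $\sigma$, let $A$ consist of $\lceil|G|/d\rceil$ points of $G$ with the highest scores. Let $U$ be the subspace of $U_0$ orthogonal to:
\begin{enumerate}
\item[(i)] the answers already given in this phase;
\item[(ii)] the old answers $a_t$ with $|\ip{a_t}z|\ge\mu_t/4$;
\item[(iii)] the vector $\sum_{t\text{ old}}\ip{a_t}z\,a_t/\mu_t^2$;
\item[(iv)] the vector $\sum_{g\in G\setminus A}\varphi(g)\,g$.
\end{enumerate}
Let $\Pi$ be the orthogonal projection onto $U$. If $|\Pi a|<1/4$ for all $a\in A$, the phase is \emph{interrupted}, and the current round is carried over to the next phase.

Otherwise, answer with some $a\in A$ such that $|\Pi a|\ge1/4$, and move by
\[
w=10\,\sigma(a)\,\Pi a/|\Pi a|^2.
\]
Here $|w|\le40$, so \eqref{eq:small} applies. After the move, delete from $G$ the set $A$ and every point with $|\varphi(g)|>2$. The phase is \emph{complete} once $k$ rounds have been answered.

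\begin{lemma}\label{lem:phase}
Suppose that the invariants hold at the start of a phase and that $|G_0|\ge d$. Then, throughout its rounds, $U$ has codimension at most $d/4$, each old round $t$ has margin at least $\mu_t/2$, each new round has margin at least $8$, and $|G|\ge|G_0|/2$.
\end{lemma}

\begin{proof}
By (iii), every move satisfies $H(z+w)=H(z)+H(w)$. Hence $H(z)\le k/16$. Each answer in (ii) contributes at least $1/16$ to $H(z)$, so there are at most $k$ of them. The codimension of $U$ is therefore at most $d/8+2k+2\le d/4$.

For an old round $t$, \eqref{eq:small} gives $|\ip{a_t}w|\le\mu_t/4$. By (ii), $\ip{a_t}z$ changes only while its absolute value is below $\mu_t/4$. So its absolute value never exceeds $\mu_t/2$.

A new answer $a$ has $|\varphi(a)|\le2$ before its move, and $\ip wa=10\sigma(a)$. Its margin is thus at least $8$ after the move. By (i), later moves in the phase do not change it.

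Finally, let $\Psi=\sum_{g\in G}\varphi(g)^2$, which starts at no more than $|G_0|$. By (iv),
\[
\sum_{g\in G\setminus A}\bigl(\varphi(g)+\ip wg\bigr)^2\le\Psi+|G_0|\,C(w).
\]
So the moves of the phase add at most $|G_0|/16$ to $\Psi$. Each point of $G\setminus A$ deleted for having $|\varphi(g)|>2$ takes away more than $4$. Hence there are at most $\frac{17}{64}|G_0|$ such points. The sets $A$ remove at most $k(|G_0|/d+1)\le2\xi|G_0|$ further points.
\end{proof}

\paragraph{Closing a phase.}
If the phase was interrupted, replace $G$ by $A$, and replace the norm by
\begin{equation}\label{eq:norm}
|g|_{\mathrm{new}}^2=\tfrac12|g-\Pi g|^2+8|\Pi g|^2.
\end{equation}
Whether or not it was interrupted, $\varphi$ now maps $G$ into $[-2,2]$. Split this range into $24$ intervals of length $1/6$. Choose an interval that receives the most points of $G$, keep only those points, and let $\theta$ be its midpoint. Replace $\varphi$ by $12(\varphi-\theta)$.

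\begin{lemma}\label{lem:close}
Under the hypotheses of Lemma \ref{lem:phase}, closing the phase restores the invariants. The new pool has at least $|G_0|/48$ points after a complete phase, and at least $|G_0|/(48d)$ points after an interrupted one.
\end{lemma}

\begin{proof}
The sizes follow from Lemma \ref{lem:phase}. After an interruption, every $g\in A$ has $|g|_{\mathrm{new}}^2\le\frac12+\frac8{16}=1$. The choice of interval gives $|\varphi|\le1$ on the pool, so (I1) holds.

Since $|\theta|\le2$ and $\mu_t\ge8$, an old round now has margin at least $12(\mu_t/2-2)\ge3\mu_t$. A new round has margin at least $72$, and its answer had norm at most $1$ during the phase. Equation \eqref{eq:norm} multiplies squared norms by at most $8$. The sum in (I2) is therefore at most $8(\xi d/9+k/72^2)\le\xi d$.
\end{proof}

An interruption is expensive, but the integrality of the pool makes interruptions rare.

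\begin{lemma}\label{lem:rare}
Suppose that $|G|\ge(S+1)^{d/2}$ after some number of phases. Then at most $J=\log(S^2d)$ of those phases were interrupted.
\end{lemma}

\begin{proof}
A subspace of dimension $r$ projects injectively onto some $r$ coordinates, so it contains at most $(S+1)^r$ points of $X$. Hence $G$ contains $r\ge d/2$ linearly independent vectors. Let $E$ be their span. We follow their Gram determinant as the inner product changes. Initially it is at least $(S^2d)^{-r}$, because the vectors are integral. At present it is at most $1$, by (I1) and Hadamard's inequality.

At each interruption, $\dim(E\cap U)\ge r-d/4\ge r/2$. The new squared norm is at least half the old one on $E$, and equals eight times the old one on $E\cap U$. By the Courant--Fischer theorem, the Gram determinant grows by a factor of at least $8^{r/2}2^{-r/2}=2^r$. This can happen at most $\log(S^2d)$ times.
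\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:game}]
Run $K=\lfloor\frac d{24}\log(S+1)\rfloor$ phases, adding arbitrary rounds if the learner stops early. We have $48^K\le(S+1)^{d/4}$. For $d$ above an absolute constant and every $S\ge1$, we also have $d^{J+1}\le(S+1)^{d/4}$ and $J\le K/2$.

We claim that $|G|\ge(S+1)^{d/2}$ after every phase. Suppose that this holds before a phase. By Lemma \ref{lem:rare}, at most $J+1$ interruptions have occurred by its end. Lemma \ref{lem:close} then gives
\[
|G|\ge(S+1)^d\,48^{-K}d^{-(J+1)}\ge(S+1)^{d/2}.
\]
This proves the claim. At least $K/2$ phases are therefore complete, and at least $kK/2=\Omega(d^2\log(S+1))$ rounds are answered.

Property (a) holds because each answer lies in the top set $A$, while all later answers lie in $G\setminus A$. The margins in (b) follow from (I2).

It remains to bound $B_j=\max_X|\varphi|$ after phase $j$. During the rounds of that phase, every $g\in X$ has $|g|\le3^{j-1}$, by \eqref{eq:norm}. Thus
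\[
B_j\le12\bigl(B_{j-1}+40k\,3^{j-1}+2\bigr)\le12\bigl(B_{j-1}+d\,3^{j-1}\bigr).
\]
Since $B_0=0$, we get $B_K\le2d\cdot12^K\le(S+1)^{d-1}$.
\end{proof}

\subsection{From the game to the market}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Let $d=\lfloor(n-1)/4\rfloor$. We use Lemma \ref{lem:embed} with $s=(S,\dots,S)$, $y^{(1)}=0$, $y^{(2)}=s$ and $W=4$. List 1 may then contain lower bounds on $x\cdot p$, and list 2 upper bounds, for $x\in\{0,\dots,S\}^n$.

Name $4d+1$ of the prices $c\in\R^d$, $c_0$, and $\alpha_j,\beta_j,\gamma_j$ for $j\in[d]$. Begin with the defaults and the equations
\begin{equation}\label{eq:chain}
\alpha_j+\gamma_j=0,\qquad\beta_j+\gamma_j=0,\qquad S\alpha_1+\beta_1=1,\qquad S\alpha_j+\beta_j+\gamma_{j-1}=0\ \ (j\ge2).
\end{equation}
Each equation contributes one inequality to each list. Together they force $\alpha_j=\beta_j=-\gamma_j=(S+1)^{-j}$. Whenever the adversary of Theorem \ref{thm:game} answers a round with $a$, we add
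\begin{align*}
a\cdot c+c_0+\gamma_d&\ge0\quad\text{to list 1, if the sign of $a$ is $+1$},\\
a\cdot c+c_0+\alpha_d&\le0\quad\text{to list 2, if the sign of $a$ is $-1$}.
\end{align*}

\emph{Feasibility.} Solve \eqref{eq:chain}, choose $c$ and $c_0$ so that $a\cdot c+c_0=(S+1)^{-d}\varphi(a)$ for all $a$, and set any unnamed prices to zero. By property (b), all added inequalities hold. For $x\in\{0,\dots,S\}^n$, the coordinates $c$ contribute at most $2/(S+1)\le1$ to $|x\cdot p|$. The coordinate $c_0$ contributes at most $1$, and those in \eqref{eq:chain} contribute at most $2$. So the defaults hold, and the final lists define a market with an equilibrium and $M=8$.

\emph{Demand queries.} Given query prices with first block $c$, play two rounds. The first has score $-a\cdot c$ and sign $+1$. The second has score $a\cdot c$ and sign $-1$. Then report the two bundles given by the earliest most violated inequality in each current list. Within either list, the violations of the added inequalities differ from the corresponding scores by a common constant. By property (a), no inequality added later has a larger violation at this query. The reported bundles are therefore demanded in the final market.

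\emph{Value queries.} The vectors $0$ and $s$ are not normals of added inequalities. So the value of a given bundle depends only on whether one particular point $a\in X$ is ever an answer, and with which sign, or does not depend on the game at all. In the first case, play a round whose score is the indicator of $a$. If the answer is not $a$, then by (a) no later answer is $a$. If it is $a$, then by (b) it never receives the opposite sign. Either way the value is now final, and we report it.

\emph{The output.} Suppose that the algorithm outputs $\hat p$, with blocks $\hat c$ and $\hat c_0$. Play one more round, giving $a$ the sign $-1$ if $a\cdot\hat c+\hat c_0\ge0$ and the sign $+1$ otherwise. Since \eqref{eq:chain} forces $\alpha_d>0>\gamma_d$, the vector $\hat p$ violates either \eqref{eq:chain} or the new inequality. Hence it is not Walrasian.

An algorithm that makes at most $Q$ queries is defeated within $2Q+1$ rounds. Theorem \ref{thm:game} completes the proof.
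\end{proof}

\section{Randomized Algorithms Require $\Omega(n^2)$ Queries}\label{sec:rand}

\begin{theorem}\label{thm:rand}
Let $n$ exceed an absolute constant, $S\ge n^5$ and $M=2nS$. An algorithm that finds Walrasian prices with probability at least $1/2$ in every two-buyer market that has them needs
\[
\Omega\Bigl(\frac{n^2\log S}{\log(n\log S)}\Bigr)
\]
aggregate demand queries. In particular, it needs $\Omega(n^2)$ queries.
\end{theorem}

\paragraph{Parameters.}
Let $d=\lfloor n/2\rfloor$ and $r=16d\lceil\log S\rceil$. Let $q$ be the largest integer for which $B=r^q\le S^{1/4}$. Put $N=qd-1$ and $E=20N^2d$. For large $n$,
\[
q\ge1,\qquad r\ge16N,\qquad EB\le\lfloor S/2\rfloor,\qquad N=\Omega\bigl(n\log S/\log(n\log S)\bigr).
\]
We use Lemma \ref{lem:embed} with $s=(S,\dots,S)$, $W=nS$, and all entries of $y^{(1)}$ equal to $\lfloor S/2\rfloor$. List 1 may then use any integer coefficients of absolute value at most $\lfloor S/2\rfloor$. List 2 has only its defaults. Name $2d$ of the prices $c,u\in\R^d$.

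\paragraph{Generating small numbers.}
With the convention $u_0=1$, put the \emph{calibration} inequalities $\pm E(Bu_j-u_{j-1})\le0$, $j\in[d]$, in list 1. Their largest violation is $E\delta$, where $\delta=\max_j|Bu_j-u_{j-1}|$. Induction on $j$ gives $|u_j-B^{-j}|\le\delta/(B-1)$.

A multiple $o$ of $B^{-d}$ with $|o|<1$ has a base $B$ expansion $o=\pm\sum_{j\le d}o_jB^{-j}$. Define the linear form $L_o(u)=\pm\sum_jo_ju_j$. At all prices,
\begin{equation}\label{eq:err}
|L_o(u)-o|\le d\delta.
\end{equation}

\paragraph{Nested boxes.}
Draw independent uniform signs $\sigma_{\ell i}$ for $\ell\in[N]$ and $i\in[d]$. Set
\[
c^{(\ell)}_i=\sum_{h\le\ell}\sigma_{hi}r^{-h},\qquad\tau_\ell=2r^{-\ell-1},\qquad\lambda_\ell=2N-\ell.
\]
For each $\ell$, $i$ and $\omega\in\{-1,1\}$, add to list 1 the following inequality of \emph{level} $\ell$:
\[
\lambda_\ell\bigl(\omega c_i-L_o(u)\bigr)\le0,\qquad\text{where }o=\omega c_i^{(\ell)}+\tau_\ell.
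\]
Here $|o|<1$, $o$ is a multiple of $r^{-N-1}=B^{-d}$, and all coefficients are at most $2NB\le EB$ in absolute value.

We have $\|c^{(h)}-c^{(\ell)}\|_\infty\le\tau_\ell$ for $h\ge\ell$. So both lists are satisfied by $c=c^{(N)}$ and $u_j=B^{-j}$, with any remaining price zero. The oracle breaks ties in a fixed order: default and calibration inequalities come first, and the others are ordered lexicographically by $(\ell,i,\omega)$.

\begin{lemma}\label{lem:shield}
Suppose that $\Delta=\|c-c^{(\ell)}\|_\infty\ge r^{-\ell}$. Then some calibration inequality or some inequality of level $\ell$ has a positive violation that exceeds the violations at all levels $h>\ell$.
\end{lemma}

\begin{proof}
Since $r\ge16N$, we have $\tau_\ell\le\Delta/(8N)$. Put $\eta=\tau_\ell+d\delta$. By \eqref{eq:err}, some inequality of level $\ell$ has violation at least $\lambda_\ell(\Delta-\eta)$. Every inequality of a later level has violation at most $(\lambda_\ell-1)(\Delta+\eta)$.

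If $d\delta\le\Delta/(8N)$, then $\eta\le\Delta/(4N)$. The first bound is then positive, and it exceeds the second by $\Delta-(2\lambda_\ell-1)\eta>0$.

Otherwise $\Delta<8Nd\delta$ and $\eta<2d\delta$. The second bound is then less than $2N(8N+2)d\delta\le E\delta$, which is the largest calibration violation and is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rand}]
We simulate the oracle while exposing the signs one at a time. Each choice of a sign to expose depends only on the algorithm's coins and on the signs already exposed. The hidden signs thus remain independent and uniform. A sign of level $\ell$ is exposed only after all signs of earlier levels.

Fix a query. Call an exposed pair $(\ell,i)$ a \emph{witness} if $|c_i-c_i^{(\ell)}|\ge r^{-\ell}$. We proceed in two stages.

In the first stage, expose signs of the earliest incomplete level until there is a witness or no hidden sign remains. At least one of the two values $c_i^{(\ell-1)}\pm r^{-\ell}$ is at distance at least $r^{-\ell}$ from $c_i$. So each exposure ends the stage with probability at least $1/2$.

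The second stage takes place if there is a witness, say at level $\ell$. By Lemma \ref{lem:shield}, later levels do not affect the answer. For each hidden pair $(\ell,i)$, the larger violation of its two inequalities takes one of two known values, according to $\sigma_{\ell i}$. Let $V_i$ be the greater of these values. Expose these signs in decreasing order of $V_i$, breaking ties by increasing $i$. Stop when a pair attains its $V_i$ or the level is exhausted. Again each exposure ends the stage with probability at least $1/2$. No pair that is still hidden can supply the oracle's answer, so the exposed signs determine that answer.

Each query therefore exposes at most four signs in expectation. Run the first stage once more on the output. If the output is Walrasian, Lemma \ref{lem:shield} rules out a witness, and all $Nd$ signs are exposed. An algorithm with $Q$ queries and success probability at least $1/2$ thus satisfies $Nd/2\le4Q+2$.
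\end{proof}

\section{Gross Substitutes Require $\Omega(n\log M/\log n)$ Queries}\label{sec:gs}

For $w\in\Z_{\ge0}^n$, let $U_w(T)=\max_{j\in T}w_j$, with $U_w(\emptyset)=0$. This unit-demand valuation satisfies gross substitutes. We use the fact that the class is closed under complementing the argument and under adding affine functions. Both follow from its identification with $M^\natural$-concavity \cite{FY,Murota}.

\begin{theorem}\label{thm:gs}
Let $M\ge n^2$. Finding Walrasian prices with probability at least $1/2$ takes $\Omega(n\log M/\log n)$ aggregate demand queries, even for unit supply and two buyers with gross substitute valuations.
\end{theorem}

\begin{proof}
Let $W=\lfloor M/n\rfloor$, draw $w$ uniformly from $\{0,\dots,W\}^n$, and put $\bar w_j=W-w_j$. Define
\[
v_1(T)=U_w(T),\qquad v_2(T)=W|T|+U_{\bar w}([n]\setminus T)-U_{\bar w}([n]).
\]
Both valuations satisfy gross substitutes and are bounded by $M$. Buyer 2 demands $T$ exactly when $U_{\bar w}$ demands $[n]\setminus T$ at the prices $W-p_j$. So buyer 1 demands $\emptyset$ exactly when $p\ge w$, and buyer 2 demands $[n]$ exactly when $p\le w$. By Lemma \ref{lem:basic}, $P=\{w\}$.

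A unit-demand buyer always has a demanded bundle made of the negatively priced goods and at most one other good. Let the oracle use such bundles for $U_w$ and $U_{\bar w}$. A query then has at most $(n+1)^2$ possible answers. With its coins fixed, an algorithm that makes $Q$ queries has at most $(n+1)^{2Q}$ possible outputs. Hence $(n+1)^{2Q}\ge(W+1)^n/2\ge M^{n/2}/2$.
\end{proof}

Theorems \ref{thm:upper}, \ref{thm:det} and \ref{thm:gs} combine to give the following.

\begin{corollary}
Let $Q(n,S,M)$ be the least worst-case number of aggregate demand queries with which a deterministic algorithm finds Walrasian prices. For large $n$, all $S\ge1$ and all $M\ge8$,
\[
\Omega\Bigl(n^2\log(S+1)+\frac{n\log M}{\log n}\Bigr)\le Q(n,S,M)\le O\bigl(n^2\log(nS)+n\log M\bigr).
\]
In particular, for fixed $\epsilon,C>0$, we have $Q(n,S,M)=\Theta(n^2\log S)$ whenever $S\ge n^\epsilon$ and $8\le M\le S^{Cn}$.
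\end{corollary}

\appendix
\section{Missing Proofs}

\begin{proof}[Proof of the deterministic part of Theorem \ref{thm:cut}]
We use an accuracy certificate in the sense of \cite{NOR}. Vaidya's method \cite{Vaidya} takes a separation oracle for a convex subset of $[-2R,2R]^n$. After $O(n\log(nR/\delta))$ calls and polynomial time, it finds a point of the set or correctly reports that the set contains no ball of radius $\delta$. The method is deterministic.

Run it with $\delta=\epsilon/(2L)$. Answer a point outside the open box with a facet of the box. Answer a point $p_t$ inside it with the cut given by a subgradient $g_t$, stopping if $g_t=0$, since then $p_t$ is a minimizer. All these answers are valid for the set
\[
\{y\in(-2R,2R)^n:\ g_t\cdot(y-p_t)<0\text{ for all }t\},
\]
so this set contains no ball of radius $\delta$. It follows that $\max_tg_t\cdot(y-p_t)\ge-\epsilon$ for every $y\in[-R,R]^n$.

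By the minimax theorem, there is a probability vector $\lambda$ such that $\sum_t\lambda_tg_t\cdot(y-p_t)\ge-\epsilon$ for all these $y$. A linear program finds it. Put $\bar p=\sum_t\lambda_tp_t$, and let $y\in[-R,R]^n$ minimize $F$. Convexity gives
\[
F(\bar p)-F(y)\le\sum_t\lambda_t\,g_t\cdot(p_t-y)\le\epsilon.\qedhere
\]
\end{proof}

\end{document}
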